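\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}

\title{Memory Potentials and the Vanishing Pressure Limit\\ in One-Dimensional Gas Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\begin{center}{\bf Abstract}\end{center}
We prove that bounded entropy solutions of the one-dimensional isentropic Euler equations with pressure $\ep n^\gamma$ converge as $\ep\to0$, up to a subsequence, to a measure solution of pressureless gas dynamics. The result holds for every $\gamma>1$ and globally in time, for large data with vacuum and with no bound on the total variation. The same argument justifies the hard congestion limit of the Euler equations with a singular pressure. The proof writes the singular stresses as material derivatives of memory potentials, which resemble a potential used by Bresch, Ne\v{c}asov\'a and Perrin for viscous flows. An explicit example shows that the limit need not be the sticky particle solution.

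\bigskip
\noindent{\bf Keywords:} Isentropic Euler Equations; Pressureless Gas; Maximal Packing; Singular Limit; Compensated Compactness.

\medskip
\noindent{\bf MSC:} 35L65, 35Q31, 35B25, 76N15.
\end{small}

\section*{Introduction}

A polytropic gas with density $n$ and velocity $v$, moving on the line at Mach number of order $\ep^{-1/2}$, obeys
\begin{equation}\label{euler}
\partial_t n+\partial_y(nv)=0,\qquad \partial_t(nv)+\partial_y\big(nv^2+\ep n^\gamma\big)=0,\qquad \gamma>1 .
\end{equation}
Setting $\ep=0$ gives the pressureless system
\begin{equation}\label{pless}
\partial_t n+\partial_y(nv)=0,\qquad \partial_t(nv)+\partial_y(nv^2)=0,
\end{equation}
in which $n$ is in general a measure. Each system has a large-data existence theory. The passage from the first to the second is well understood for Riemann data and for smooth flows, but to our knowledge it has remained open for general entropy solutions. The difficulty is the compactness of the velocity. The classical theory of compensated compactness says nothing about the velocity where the sound speed vanishes, and as $\ep\to0$ the sound speed vanishes on almost all of the mass.

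It is convenient to give the particles a volume. In the variables $\di x=(1+n)\di y-nv\di t$, $\rho=n/(1+n)$, $u=v$, System \eqref{euler} becomes the soft congestion model
\begin{equation}\label{soft}
\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_t(\rho u)+\partial_x\big(\rho u^2+p_\ep\big)=0,\qquad p_\ep=\ep\Big(\frac{\rho}{1-\rho}\Big)^\gamma .
\end{equation}
Its expected limit is the hard congestion model
\begin{equation}\label{hard}
\begin{gathered}
\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_t(\rho u)+\partial_x(\rho u^2+p)=0,\\
0\le\rho\le1,\qquad p\ge0,\qquad (1-\rho)p=0 .
\end{gathered}
\end{equation}
The density is now bounded, and the only singular quantity is the stress $p_\ep$, which is merely bounded in $L^1$.

{\sc Bresch}, {\sc Ne\v{c}asov\'a} and {\sc Perrin} \cite{BNP} face a stress of this kind in a Brinkman model with a singular bulk viscosity. There, this stress is the derivative along the flow of a potential $\Lambda_\ep$ which is much better behaved. One passes to the limit in $\Lambda_\ep$, and the limit potential keeps the memory of past compression. System \eqref{soft} has no viscosity, but its momentum equation provides an analogous function $\Lambda_\ep$, Lipschitz in $x$ uniformly in $\ep$, such that
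\begin{equation}\label{memory}
\partial_t(\rho_\ep\Lambda_\ep)+\partial_x(\rho_\ep u_\ep\Lambda_\ep)=\rho_\ep p_\ep .
\end{equation}
Up to its dissipation, each entropy provides a similar potential. We show that these potentials converge uniformly after a blow-up at almost any point. This allows us to pass to the limit in products with the concentrating pressure.

Let $R$ be the Reynolds stress, that is, the weak limit of $\rho_\ep u_\ep^2$ minus $\rho u^2$. The first product gives
\[
(1-\rho)\,p=\rho R\qquad\text{a.e.},
\]
where $p$ stands for the absolutely continuous part of the limit pressure. There are thus three possible situations.
\begin{itemize}
\item If $p=0$ (free flow), then $R=0$.
\item If $\rho=1$ (congested flow), then $R=0$.
\item If $0<\rho<1$ and $p>0$, then $R>0$. The fluid would behave like a gas of hard rods bouncing on each other at a microscopic scale.
\end{itemize}
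The main task is to exclude the third case. The other entropies show that all the pressure would then be carried by a single state with positive sound speed. An elliptic estimate in $L^{\gamma+1}$ shows that this is impossible.

\bigskip
Section~\ref{sec:main} states the results and Section~\ref{sec:hist} compares them with earlier work. Section~\ref{sec:struct} contains the change of variables and the uniform estimates. The compactness of the velocity is proved in Section~\ref{sec:compact}, and the limits are taken in Section~\ref{sec:limit}.

\section{Main results}\label{sec:main}

Let $\HH=[0,\infty)\times\R$ and $\theta=(\gamma-1)/2$. Let $\omega$ be the probability measure on $(-1,1)$ with density proportional to $(1-s^2)^{\frac{3-\gamma}{2(\gamma-1)}}$. It is even, has no atoms, and satisfies $\int s^2\di\omega=\theta/\gamma$. For $\psi\in C^2(\R)$, $u\in\R$ and $c\ge0$, set
\[
a_\psi(u,c)=\int\psi(u+cs)\di\omega(s),\qquad b_\psi(u,c)=\frac{\gamma}{\theta c}\int s\,\psi(u+cs)\di\omega(s),
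\]
with $b_\psi(u,0)=\psi'(u)$. Both functions are continuous, and $|b_\psi(u,c)|\le\sup_{[u-c,u+c]}|\psi'|$. The pair $(a_\psi,b_\psi)$ equals $(1,0)$ for $\psi=1$, and $(u,1)$ for $\psi(\xi)=\xi$.

For both \eqref{euler} and \eqref{soft} we write
\[
n=\frac{\rho}{1-\rho},\qquad p_\ep=\ep n^\gamma,\qquad c=\frac{\sqrt{\gamma\ep}}{\theta}\,n^\theta .
\]
The sound speed of \eqref{euler} is $\theta c$, and its Riemann invariants are $v\pm c$.

An \emph{entropy solution} of \eqref{euler} is a bounded weak solution $(n,v)$ of the Cauchy problem, with $n\ge0$, such that for every convex $\psi\in C^2(\R)$
\begin{equation}\label{ent-y}
\partial_t\big(n\,a_\psi(v,c)\big)+\partial_y\big(nv\,a_\psi(v,c)+p_\ep\, b_\psi(v,c)\big)\le0\quad\text{in }\mathcal D'((0,\infty)\times\R).
\end{equation}
An \emph{entropy solution} of \eqref{soft} is a bounded weak solution $(\rho,u)$, with $\rho\ge0$ and $\operatorname{ess\,sup}\rho<1$, such that for the same $\psi$
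\begin{equation}\label{ent-x}
D_\psi:=-\partial_t\big(\rho\,a_\psi(u,c)\big)-\partial_x\big(\rho u\,a_\psi(u,c)+p_\ep\, b_\psi(u,c)\big)\ge0 .
\end{equation}
Velocities are set to zero in the vacuum.

We recall the existence theorem of \cite{DiP,LPT,LPS}. For every $\gamma>1$ and all bounded data with $|v^0|+c^0\le K$, System \eqref{euler} has an entropy solution satisfying $|v|+c\le K$. By Lemma~\ref{lem:change} below, the same holds for \eqref{soft}.

We consider any sequence $\ep\to0$ and any entropy solutions such that, initially and for $t>0$,
\begin{equation}\label{K}
|v_\ep|+c_\ep\le K\qquad\big(\text{respectively } |u_\ep|+c_\ep\le K\big),
\end{equation}
with $K$ independent of $\ep$. Convergence of measures is understood against continuous functions with compact support.

\begin{thm}[Vanishing pressure limit]\label{thm:pless}
Let $\gamma>1$, and let $(n_\ep,v_\ep)$ be entropy solutions of \eqref{euler} satisfying \eqref{K}. Assume that $n^0_\ep\wto n^0$ and $n^0_\ep v^0_\ep\wto v^0n^0$ as Radon measures on $\R$. Then there exist a weakly continuous family $(n(t))_{t\ge0}$ of nonnegative Radon measures and a bounded Borel function $v$ such that, along a subsequence,
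\[
\ep n_\ep^\gamma\to0\ \text{ in }L^1_{\rm loc}(\HH),\qquad n_\ep\, g(v_\ep)\wto g(v)\,n\ \text{ on }\HH\quad\text{for all }g\in C(\R).
\]
The pair $(n,v)$ is a weak solution of \eqref{pless} with data $(n^0,v^0n^0)$. For every convex $\psi\in C^2(\R)$ it satisfies $\partial_t(\psi(v)n)+\partial_y(v\psi(v)n)\le0$.
\end{thm}

\begin{thm}[Hard congestion limit]\label{thm:hard}
Let $\gamma>1$, and let $(\rho_\ep,u_\ep)$ be entropy solutions of \eqref{soft} satisfying \eqref{K}. Assume that $\rho^0_\ep\wto\rho^0$ and $\rho^0_\ep u^0_\ep\wto\rho^0u^0$ weakly-$*$ in $L^\infty(\R)$, and that
\begin{equation}\label{room}
\int_{-\infty}^0(1-\rho^0)\di x=\int_0^{\infty}(1-\rho^0)\di x=+\infty .
\end{equation}
Then, along a subsequence, $\rho_\ep\wto\rho$ weakly-$*$ in $L^\infty$, $p_\ep\wto p$ as Radon measures on $\HH$, and
\[
\rho_\ep|u_\ep-u|^2\to0\quad\text{in }L^1_{\rm loc}(\HH)
\]
for some bounded $u$. The triple $(\rho,u,p)$ is a weak solution of \eqref{hard} with data $(\rho^0,\rho^0u^0)$. The exclusion constraint holds in the following sense: the averages $\rho^\delta(t,x)=\frac1{2\delta}\int_{x-\delta}^{x+\delta}\rho(t,x')\di x'$ are continuous on $\HH$, and
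\begin{equation}\label{excl}
\lim_{\delta\to0}\int_{\HH}\varphi\,(1-\rho^\delta)\di p=0\qquad\text{for all }\varphi\in C_c^\infty(\HH).
\end{equation}
\end{thm}

\begin{remark}
Neither theorem requires strong convergence of the initial velocities. Condition \eqref{room} holds in particular when the mass is finite. Any data with $0\le\rho^0\le1$ and $u^0\in L^\infty$ can be reached, for instance with $\rho^0_\ep=\min(\rho^0,1-\ep^{1/\gamma})$. Since $\rho^\delta\to\rho$ almost everywhere, \eqref{excl} implies that the absolutely continuous part of $p$ vanishes on $\{\rho<1\}$.
\end{remark}

One might expect the limit in Theorem~\ref{thm:pless} to be the sticky particle solution, in which masses merge when they meet. This is false in general.

\begin{prop}[Rebound]\label{prop:rebound}
Let $n^0(y)=(1-y^2)_+^{1/(\gamma-1)}$, and $v^0(y)=-y$ for $|y|<1$. There are entropy solutions of \eqref{euler} with these data, satisfying \eqref{K}, whose densities converge to
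\[
n(t,y)=\frac1{|1-t|}\,n^0\Big(\frac{y}{|1-t|}\Big)\qquad(t\ne1).
\]
The mass collapses to a point at $t=1$ and then expands again.
\end{prop}

\begin{remark}
We do not prove uniqueness of the limit. In particular, we leave open whether the sticky solution is selected when free streaming never focuses a positive mass at a single point.
\end{remark}

\section{Historical remarks}\label{sec:hist}

\noindent I -- {\it Pressureless gases.}
Measure solutions of \eqref{pless} and their convex entropy inequalities were studied by {\sc Bouchut} \cite{Bou}. Global sticky solutions were constructed by {\sc E}, {\sc Rykov} and {\sc Sinai} \cite{ERS} and by {\sc Brenier} and {\sc Grenier} \cite{BG}. {\sc Huang} and {\sc Wang} \cite{HW} proved uniqueness under a one-sided Lipschitz condition and an energy condition.

The closest results to Theorem~\ref{thm:pless} are those of {\sc Li} \cite{Li} for $\gamma=1$ and of {\sc Chen} and {\sc Liu} \cite{CL} for $\gamma>1$. They treat Riemann data, for which the solution is explicit, and they identify the limiting delta shocks and vacuum states. Their analysis has since been carried out for many other equations of state. We know of no earlier convergence result which allows arbitrary wave interactions.

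\medskip
\noindent II -- {\it Congestion limits.}

\noindent II -- i) {\it Inviscid flows.}
System \eqref{hard} was introduced by {\sc Bouchut}, {\sc Brenier}, {\sc Cortes} and {\sc Ripoll} \cite{BBCR}, and {\sc Berthelin} \cite{Ber} solved it by means of sticky blocks. The approximation \eqref{soft} underlies the schemes of {\sc Degond}, {\sc Hua} and {\sc Navoret} \cite{DHN}. The survey in \cite{BNP} records that its convergence was unproved. Since then, {\sc Bianchini} and {\sc Perrin} \cite{BP} have constructed weak solutions at fixed $\ep$ and justified the limit for smooth solutions. {\sc Ancona}, {\sc Bianchini} and {\sc Perrin} \cite{ABP} have treated small $BV$ perturbations of a reference solution, for a law with an additional isentropic pressure. Theorem~\ref{thm:hard} needs neither smoothness nor smallness, but it does not cover this additional pressure.

\smallskip
\noindent II -- ii) {\it Viscous flows.}
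With a fixed shear viscosity the velocity is bounded in $L^2H^1$, and the limit is known in several dimensions \cite{LM,PZ,BNP}. Our way of defining $\rho p$ by regularization is in the spirit of {\sc Lions} and {\sc Masmoudi} \cite{LM}. Memory potentials for congested media go back to {\sc Lefebvre-Lepot} and {\sc Maury} \cite{LLM}.

\medskip
\noindent III -- {\it Tools.}
The entropy kernels are those of {\sc Lions}, {\sc Perthame} and {\sc Tadmor} \cite{LPT}. Removing the occupied volume is a classical device for hard rods, and its validity for weak solutions is an instance of {\sc Wagner}'s theorem \cite{Wag}. Lemma~\ref{lem:comm} is a version of {\sc Tartar}'s commutation relation \cite{Tar} for concentrating fluxes. We prove it with the interaction identity attributed to Varadhan, as used by {\sc Golse} and {\sc Perthame} \cite{GP}. The principle behind Section~\ref{sec:ell}, that a divergence-free tensor cannot concentrate in an invertible direction, is that of {\sc De Philippis} and {\sc Rindler} \cite{DR}. The solutions in Proposition~\ref{prop:rebound} are classical affine flows, see \cite{Sid}.

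\section{Structural properties and uniform estimates}\label{sec:struct}

\subsubsection*{Change of variables}

Let $(n,v)$ be a bounded weak solution of \eqref{euler}. There is a Lipschitz function $m$ on $\HH$ with $\partial_ym=n$, $\partial_tm=-nv$ and $m(0,0)=0$. The map $\Phi(t,y)=(t,y+m(t,y))$ is a bi-Lipschitz homeomorphism of $\HH$ with Jacobian $1+n$. Define $\rho\circ\Phi=n/(1+n)$ and $u\circ\Phi=v$.

\begin{lem}\label{lem:change}
This construction is a bijection between entropy solutions of \eqref{euler} and entropy solutions of \eqref{soft}. The inverse of $\Phi$ is $(t,x)\mapsto(t,Y(t,x))$, where
\begin{equation}\label{Y}
\partial_xY=1-\rho,\qquad\partial_tY=\rho u,\qquad Y(0,0)=0 .
\end{equation}
At each time, $n\di y=\rho\di x$ and $\di y=(1-\rho)\di x$.
\end{lem}

\begin{proof}
If $\varphi$ is Lipschitz with compact support and $\tilde\varphi=\varphi\circ\Phi$, then almost everywhere
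\[
\partial_y\tilde\varphi=(1+n)\,(\partial_x\varphi)\circ\Phi,\qquad(\partial_t+v\partial_y)\tilde\varphi=(\partial_t\varphi+u\partial_x\varphi)\circ\Phi .
\]
Hence
\[
\iint\big[n a_\psi(\partial_t+v\partial_y)\tilde\varphi+p_\ep b_\psi\,\partial_y\tilde\varphi\big]\di y\di t
=\iint\big[\rho a_\psi(\partial_t+u\partial_x)\varphi+p_\ep b_\psi\,\partial_x\varphi\big]\di x\di t ,
\]
and the initial terms correspond in the same way. All coefficients are bounded, so Lipschitz test functions are admissible on both sides. The choices $\psi=1$ and $\psi=\xi$ give the equations, and convex $\psi$ give the entropy inequalities. Conversely, for an entropy solution of \eqref{soft}, \eqref{Y} defines a bi-Lipschitz change of variables because $\operatorname{ess\,sup}\rho<1$.
\end{proof}

We now work with both descriptions. Under the hypotheses of either theorem, for every $L>0$ there is $C_L$ such that, for small $\ep$,
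\begin{equation}\label{proper0}
|Y_\ep(0,x)|\le L\ \Longrightarrow\ |x|\le C_L .
\end{equation}
For Theorem~\ref{thm:pless} this follows from $|x|\le L+\int_{-L}^Ln^0_\ep$. For Theorem~\ref{thm:hard} it follows from \eqref{room} and the monotonicity of $Y_\ep(0,\cdot)$. Since $|\partial_tY_\ep|\le K$ and $0\le\partial_xY_\ep\le1$, we obtain for $t\le T$
\begin{equation}\label{proper}
|Y_\ep(t,x)|\le|x|+KT,\qquad |Y_\ep(t,x)|\le L\ \Longrightarrow\ |x|\le C_{L+KT}.
\end{equation}
Thus compact sets in the two descriptions correspond to each other uniformly in $\ep$.

\subsubsection*{Memory potential and uniform estimates}

By the momentum equation there is a Lipschitz function $\Lambda_\ep$ such that
\begin{equation}\label{Lambda}
\partial_x\Lambda_\ep=-\rho_\ep u_\ep,\qquad\partial_t\Lambda_\ep=\rho_\ep u_\ep^2+p_\ep,\qquad\Lambda_\ep(0,x)=-\int_0^x\rho^0_\ep u^0_\ep .
\end{equation}
Then $(\partial_t+u_\ep\partial_x)\Lambda_\ep=p_\ep$. Testing the mass equation with $\varphi\Lambda_\ep$ gives \eqref{memory}. We also use the identity
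\begin{equation}\label{alg}
(1-\rho_\ep)\,p_\ep=\frac{\theta^2}{\gamma}\rho_\ep c_\ep^2=\ep^{1/\gamma}\rho_\ep\,p_\ep^{1-1/\gamma},
\end{equation}
whose last form is the one used in \cite{BNP}.

Denote by $D_\ep\ge0$ the measure \eqref{ent-x} for $\psi=\xi^2/2$. The pairs $(a_\psi,b_\psi)$ only involve $\psi$ on $[-K,K]$. On this interval $M\xi^2/2\pm\psi$ is convex when $M=\sup_{[-K,K]}|\psi''|$. Therefore, for every $\psi\in C^2(\R)$, the distribution $D_{\psi,\ep}$ defined by \eqref{ent-x} is a measure, and
\begin{equation}\label{Dpsi}
|D_{\psi,\ep}|\le D_\ep\,\sup_{[-K,K]}|\psi''| .
\end{equation}

\begin{lem}\label{lem:est}
The sequence $(p_\ep)$ is bounded in $L^1_{\rm loc}(\HH)$, and $(\Lambda_\ep)$ is relatively compact in $L^1_{\rm loc}(\HH)$. The measures $D_\ep$ are bounded on compact subsets of $(0,\infty)\times\R$. Moreover,
\begin{equation}\label{cold}
(1-\rho_\ep)p_\ep\to0\quad\text{and}\quad\rho_\ep c_\ep^2\to0\qquad\text{in }L^1_{\rm loc}(\HH).
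\end{equation}
\end{lem}

\begin{proof}
Let $0\le\chi\in C_c^\infty(\HH)$ and test the momentum equation with $\varphi=x\,\chi(t,Y_\ep(t,x))$. By \eqref{proper}, these functions are uniformly Lipschitz and supported in a fixed compact set. We have
\[
p_\ep\,\partial_x\varphi=p_\ep\,\chi(t,Y_\ep)+x\,(1-\rho_\ep)p_\ep\,(\partial_y\chi)(t,Y_\ep).
\]
The last term is bounded, by \eqref{alg} and \eqref{K}. So are all the terms of the equation which do not contain $p_\ep$. Hence $\iint p_\ep\chi(t,Y_\ep)\le C$, and the bound on $p_\ep$ follows from \eqref{proper}.

H\"older's inequality in \eqref{alg} now gives \eqref{cold}. By \eqref{Lambda}, $\Lambda_\ep$ is bounded in $W^{1,1}_{\rm loc}(\HH)$. Finally, the bound on $D_\ep$ follows by testing \eqref{ent-x} with a nonnegative cut-off function.
\end{proof}

\section{Compactness of the velocity}\label{sec:compact}

Extract a subsequence such that $\rho_\ep\wto\rho$, $\rho_\ep u_\ep\wto\rho u$ and $\rho_\ep u_\ep^2\wto\rho u^2+R$ weakly-$*$ in $L^\infty$, where $|u|\le K$. Then $\rho_\ep|u_\ep-u|^2\wto R\ge0$.

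\begin{prop}\label{prop:R}
We have $R=0$. Consequently $\rho_\ep|u_\ep-u|^2\to0$ in $L^1_{\rm loc}(\HH)$.
\end{prop}

We argue by contradiction, and assume throughout this section that $R>0$ on a set of positive measure.

\subsection{Blow-up}

Let $S=\{(u,c):c\ge0,\ |u|+c\le K\}$ and $Q=(-1,1)^2$.

\begin{lem}\label{lem:blow}
There exist $\ep_k\to0$, entropy solutions $(\rho_k,u_k)$ of \eqref{soft} on $(-2,2)^2$ with parameter $\ep_k$, and finite nonnegative measures $\nu,\pi$ on $S$, with the following properties.
\begin{enumerate}
\item[(i)] The pair $(u_k,c_k)$ takes its values in $S$. For all $g\in C(S)$, as measures on $(-2,2)^2$,
\[
\rho_k\,g(u_k,c_k)\wto\langle\nu,g\rangle,\qquad p_k\,g(u_k,c_k)\wto\langle\pi,g\rangle .
\]
\item[(ii)] The dissipation measures satisfy $D_k(\overline Q)\to0$.
\item[(iii)] The measure $\nu$ is supported in $\{c=0\}$, and is neither zero nor concentrated at one point.
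\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:est} we may assume that $D_\ep\wto D$, and that $\rho_\ep g(u_\ep,c_\ep)$ and $p_\ep g(u_\ep,c_\ep)$ converge as measures for every $g\in C(S)$. Apply the differentiation theorem for Radon measures to these limits, with $g$ in a countable dense set containing $1$. At Lebesgue-almost every point $z_0$, their blow-ups at scale $r\to0$ converge to constants, and $D(z_0+r\overline Q)=O(r^2)$. By density, the convergence holds for every $g$. The constants are positive linear functionals of $g$, and they define $\nu$ and $\pi$.

By \eqref{cold}, $\langle\nu,c^2\rangle=0$. For almost every $z_0$, the moments of $\nu$ of order $0,1,2$ in $u$ are the values at $z_0$ of $\rho$, $\rho u$ and $\rho u^2+R$. Choosing $z_0$ with $R(z_0)>0$ gives (iii).

The functions $(\rho_\ep,u_\ep)(z_0+r\,\cdot)$ are entropy solutions with the same $\ep$. Their dissipation on $\overline Q$ is $r^{-1}D_\ep(z_0+r\overline Q)$, whose upper limit as $\ep\to0$ is $O(r)$. A diagonal choice of $r_k\to0$ and $\ep_k\to0$ gives (i) and (ii).
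\end{proof}

We regard $\nu$ as a measure on $[-K,K]$, with variable $\xi$, and we set
\[
\bar\rho=\langle\nu,1\rangle\in(0,1],\qquad\bar\rho\,\bar u=\langle\nu,\xi\rangle,\qquad\bar R=\langle\nu,(\xi-\bar u)^2\rangle>0,\qquad\bar p=\langle\pi,1\rangle .
\]
By \eqref{alg} and (iii),
\begin{equation}\label{coldk}
(1-\rho_k)p_k\to0\quad\text{in }L^1(Q).
\end{equation}

\subsection{Uniform convergence of the potentials}

For $\psi\in C^2(\R)$, the entropy $e_k=\rho_ka_\psi(u_k,c_k)$ and its flux $f_k=u_ke_k+p_kb_\psi(u_k,c_k)$ converge weakly to the constants
\[
\bar e_\psi=\langle\nu,\psi\rangle,\qquad\bar f_\psi=\langle\nu,\xi\psi\rangle+\langle\pi,b_\psi\rangle .
\]
The fluxes need not be equi-integrable, so the usual div-curl lemma does not apply.

\begin{lem}\label{lem:comm}
For all $\psi_1,\psi_2\in C^2(\R)$,
\begin{equation}\label{comm}
\langle\pi,a_{\psi_1}b_{\psi_2}-a_{\psi_2}b_{\psi_1}\rangle=\bar e_{\psi_1}\bar f_{\psi_2}-\bar e_{\psi_2}\bar f_{\psi_1}.
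\end{equation}
\end{lem}

\begin{proof}
Fix a nonzero $\zeta\in C_c^\infty(Q)$. Given $\psi$, define
\[
E_k=\zeta(e_k-\bar e_\psi),\qquad F_k=\zeta(f_k-\bar f_\psi),\qquad G_k=\partial_tE_k+\partial_xF_k ,
\]
and the potential $\Theta_k(t,x)=\int_{-\infty}^xE_k(t,x')\di x'$. For $\psi=\xi$, this is a localized version of $-\Lambda_\ep$. By \eqref{Dpsi},
\begin{equation}\label{EFG}
|E_k|\le C,\qquad|F_k|\le C(1+p_k),\qquad|G_k|\le C\big((1+p_k)\di t\di x+D_k\big).
\end{equation}
In particular the total variation $\|G_k\|$ is bounded.

\smallskip
\emph{Step 1: $\Theta_k\to0$ in $L^\infty$.} Let $\phi\in C^1(\R)$ and $g_k(t)=\int E_k\phi\di x$. By \eqref{EFG}, the essential oscillation of $g_k$ on an interval $J\subset(-1,1)$ is at most
\[
C_\phi\Big(|J|+\int_J\int_{-1}^1p_k\di x\di t+D_k(\overline Q)\Big).
\]
This quantity tends to $C_\phi(1+2\bar p)|J|$. The mean of $g_k$ on $J$ tends to $0$, since $E_k\wto0$. Splitting $(-1,1)$ into finitely many short intervals, we get $g_k\to0$ in $L^\infty$. The functions $\mathbf 1_{(-1,x)}$, $|x|\le1$, form a compact subset of $L^1(-1,1)$, and $E_k$ is uniformly bounded. Approximating these functions by finitely many $\phi$ proves the claim.

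\smallskip
\emph{Step 2: interaction identity.} Use superscripts $1,2$ for $\psi_1,\psi_2$. For smooth compactly supported fields,
\[
\frac{\mathrm d}{\mathrm dt}\int\Theta^1E^2\di x=\int(E^1F^2-E^2F^1)\di x+\int G^1\Big(\int_x^\infty E^2\Big)\di x+\int G^2\Theta^1\di x .
\]
Integration in time yields
\[
\Big|\iint(E^1F^2-E^2F^1)\Big|\le2\|G^1\|\,\|\Theta^2\|_{L^\infty}+\|G^2\|\,\|\Theta^1\|_{L^\infty}.
\]
For fixed $k$ our fields are bounded, and mollification does not increase the norms on the right. So the inequality applies to them, and its left-hand side tends to $0$ by Step 1. Expanding the products, we get
\[
\iint\zeta^2(e^1_kf^2_k-e^2_kf^1_k)\to\big(\bar e_{\psi_1}\bar f_{\psi_2}-\bar e_{\psi_2}\bar f_{\psi_1}\big)\iint\zeta^2 .
\]
Finally, $e^1_kf^2_k-e^2_kf^1_k=\rho_kp_k\,(a_{\psi_1}b_{\psi_2}-a_{\psi_2}b_{\psi_1})(u_k,c_k)$. By \eqref{coldk} we may replace $\rho_kp_k$ by $p_k$, and \eqref{comm} follows.
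\end{proof}

\subsection{The pressure is carried by a single state}

\begin{lem}\label{lem:dirac}
We have $\bar\rho<1$, $\bar p>0$ and $\pi=\bar p\,\delta_{(\bar u,\bar c)}$ for some $\bar c>0$.
\end{lem}

\begin{proof}
Take $\psi_1=1$ and $\psi_2=\psi$ in \eqref{comm}. This gives $\langle\pi,b_\psi\rangle=\bar\rho\bar f_\psi-\bar\rho\,\bar u\,\bar e_\psi$, that is,
\begin{equation}\label{flux}
(1-\bar\rho)\bar f_\psi=\langle\nu,\xi\psi\rangle-\bar\rho\,\bar u\,\langle\nu,\psi\rangle .
\end{equation}
For $\psi=\xi-\bar u$ it reads $(1-\bar\rho)(\bar R+\bar p)=\bar R$. Since $\bar R>0$ and $\bar\rho>0$, we get $\bar\rho<1$ and $\bar p>0$. Inserting \eqref{flux} into \eqref{comm}, we find
\begin{equation}\label{comm2}
(1-\bar\rho)\langle\pi,a_{\psi_1}b_{\psi_2}-a_{\psi_2}b_{\psi_1}\rangle=\iint(\xi_2-\xi_1)\psi_1(\xi_1)\psi_2(\xi_2)\di\nu\di\nu .
\end{equation}
For $c>0$,
\[
a_{\psi_1}b_{\psi_2}-a_{\psi_2}b_{\psi_1}=\frac{\gamma}{\theta c}\iint(s_2-s_1)\,\psi_1(u+cs_1)\psi_2(u+cs_2)\di\omega\di\omega .
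\]
Write \eqref{comm2} for $(\psi_1,\xi\psi_2)$ and for $(\xi\psi_1,\psi_2)$, and subtract. The factor $1/c$ cancels, and the resulting integrand is also valid at $c=0$ by continuity. With $\kappa=(1-\bar\rho)\gamma/\theta>0$ we obtain
\begin{multline}\label{pair}
\kappa\int_S\iint(s_2-s_1)^2\,g(u+cs_1,u+cs_2)\di\omega\di\omega\di\pi\\
=\iint(\xi_2-\xi_1)^2g(\xi_1,\xi_2)\di\nu\di\nu
\end{multline}
for $g=\psi_1\otimes\psi_2$. Both sides are finite nonnegative measures on $[-K,K]^2$ applied to $g$. These measures agree on polynomials, so \eqref{pair} holds for every nonnegative Borel function $g$. We make three choices.

First let $g$ be the indicator function of the diagonal. The right-hand side vanishes, so $\pi(\{c=0\})=0$.

Next let $g$ be the indicator function of a line $\{\xi_1=\xi_0\}$. The left-hand side vanishes, because $c>0$ $\pi$-almost everywhere and $\omega$ has no atoms. The right-hand side is at least $\nu(\{\xi_0\})\bar R$. Hence $\nu$ has no atoms, and $\nu\otimes\nu$ does not charge the diagonal.

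Finally let $g=h/(\xi_2-\xi_1)^2$ off the diagonal, with $h\ge0$. Then
\[
\kappa\int_Sc^{-2}\iint h(u+cs_1,u+cs_2)\di\omega\di\omega\di\pi=\iint h\di\nu\di\nu .
\]
The case $h=1$ shows that $c^{-2}\in L^1(\pi)$, so this identity extends to bounded $h$ of any sign. For $h=\psi\otimes\psi$ it becomes
\[
\kappa\int_Sc^{-2}a_\psi(u,c)^2\di\pi=\langle\nu,\psi\rangle^2 .
\]
The right-hand side vanishes for $\psi=\xi-\bar u$ and for $\psi=(\xi-\bar u)^2-\bar R/\bar\rho$. The first choice gives $u=\bar u$, and the second then gives $\theta c^2/\gamma=\bar R/\bar\rho$, both $\pi$-almost everywhere.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop:R}}\label{sec:ell}

We return to the variables of \eqref{euler}. Let $Y_k$ be defined by \eqref{Y} for $(\rho_k,u_k)$, and let $(n_k,v_k)$ be the corresponding solution of \eqref{euler}. The functions $Y_k$ are uniformly Lipschitz, and they converge uniformly on $\overline Q$ to $(1-\bar\rho)x+\bar\rho\,\bar u\,t$.

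Fix $\sigma>0$ with $(1+K)\sigma<1-\bar\rho$, and let $V=(-\sigma,\sigma)^2$ in the $(t,y)$-plane. For large $k$ and $|t|<\sigma$, we have $Y_k(t,-1)<-\sigma$ and $Y_k(t,1)>\sigma$. So $V$ is the image of a set $V_k\subset Q$. Since $|Y_k|\le|x|+K|t|$, the set $V_k$ contains $(-\sigma',\sigma')^2$, where $\sigma'=\sigma/(1+K)$.

System \eqref{euler} says that $\operatorname{div}_{t,y}\big(n_kA(v_k,c_k)\big)=0$, where
\[
A(v,c)=\begin{pmatrix}1&v\\ v&v^2+\theta^2c^2/\gamma\end{pmatrix}.
\]
The matrix $\bar A=A(\bar u,\bar c)$ is invertible, because $\bar c>0$. Thus
\[
\nabla_{t,y}\,n_k=\bar A^{-1}\operatorname{div}_{t,y}W_k\quad\text{in }V,\qquad W_k=n_k\big(\bar A-A(v_k,c_k)\big).
\]
We use Ne\v{c}as' inequality \cite{Nec}: on a square $V$ and for $1<q<\infty$, every $g\in L^q(V)$ satisfies
\[
\|g\|_{L^q(V)}\le C\|\nabla g\|_{W^{-1,q}(V)}+C\|g\|_{L^1(V)} .
\]
With $q=\gamma+1$, this gives
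\begin{equation}\label{necas}
\ep_k\|n_k\|_{L^q(V)}^q\le C\ep_k\|W_k\|_{L^q(V)}^q+C\ep_k\|n_k\|_{L^1(V)}^q ,
\end{equation}
with $C$ independent of $k$. The reason for this exponent is that $\ep_kn_k^q\di y=\rho_kp_k\di x$.

The last term of \eqref{necas} tends to $0$, since $\|n_k\|_{L^1(V)}=\iint_{V_k}\rho_k\le4$. By Lemmas~\ref{lem:blow} and~\ref{lem:dirac},
\[
\ep_k\|W_k\|^q_{L^q(V)}\le\iint_Qp_k\,|\bar A-A(u_k,c_k)|^q\di x\di t\to4\,\langle\pi,|\bar A-A|^q\rangle=0 .
\]
On the other hand, by \eqref{coldk},
\[
\ep_k\|n_k\|_{L^q(V)}^q\ge\iint_{(-\sigma',\sigma')^2}\rho_kp_k\di x\di t\to4\sigma'^2\,\bar p>0 .
\]
This contradicts \eqref{necas} and proves Proposition~\ref{prop:R}.\qed

\section{Limit $\ep\to0$}\label{sec:limit}

Along a further subsequence, $p_\ep\wto p$ on $\HH$, $\Lambda_\ep\to\Lambda$ in $L^1_{\rm loc}(\HH)$, and $Y_\ep\to Y$ locally uniformly. The limit $Y$ satisfies \eqref{Y} and \eqref{proper}. We define $\rho(t)=1-\partial_xY(t,\cdot)$ for every $t\ge0$; this representative is weakly-$*$ continuous in time. By Proposition~\ref{prop:R},
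\begin{equation}\label{gconv}
\rho_\ep\,g(u_\ep)\wto\rho\,g(u)\quad\text{weakly-$*$ in }L^\infty,\qquad\text{for all }g\in C(\R).
\end{equation}

\subsection{Congestion limit: proof of Theorem~\ref{thm:hard}}

By \eqref{gconv}, both equations of \eqref{soft} pass to the limit, together with their initial data. It remains to prove \eqref{excl}.

The functions $\Lambda_\ep(0,\cdot)$ converge locally uniformly to some $\Lambda^0$. By \eqref{cold}, $\rho_\ep p_\ep\wto p$. Passing to the limit in \eqref{memory}, we get for $\varphi\in C_c^\infty(\HH)$
\begin{equation}\label{memlim}
\int\varphi\di p=-\iint\rho\Lambda\,(\partial_t\varphi+u\partial_x\varphi)-\int\rho^0\Lambda^0\varphi(0,\cdot).
\end{equation}
Passing to the limit in \eqref{Lambda}, we get $\partial_x\Lambda=-\rho u$ and, for every Lipschitz function $\phi$ with compact support in $\HH$,
\[
\int\phi\di p=-\iint\big(\rho u^2\phi+\Lambda\,\partial_t\phi\big)-\int\Lambda^0\phi(0,\cdot).
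\]
The average $\rho^\delta=1-\big(Y(t,x+\delta)-Y(t,x-\delta)\big)/2\delta$ is Lipschitz, and $\partial_t\rho^\delta=-\partial_x(\rho u)^\delta$. Take $\phi=\varphi\rho^\delta$ and integrate by parts in $x$:
\begin{multline*}
\int\varphi\rho^\delta\di p=\iint\big[(\rho u)^\delta\rho u-\rho^\delta\rho u^2\big]\varphi\\
-\iint\Lambda\big(\rho^\delta\partial_t\varphi+(\rho u)^\delta\partial_x\varphi\big)-\int(\rho^0)^\delta\Lambda^0\varphi(0,\cdot).
\end{multline*}
As $\delta\to0$, the averages converge boundedly and almost everywhere. The first integral tends to $0$, and the other terms tend to the right-hand side of \eqref{memlim}. This proves \eqref{excl}.\qed

\subsection{Pressureless limit: proof of Theorem~\ref{thm:pless}}

Let $n(t)$ be the image of the measure $\rho(t,x)\di x$ under $Y(t,\cdot)$. By \eqref{proper} it is a Radon measure, and it depends weakly continuously on $t$.

We first check that the velocity is a function of $(t,Y)$. For almost every pair $x_1<x_2$, the Lipschitz function $t\mapsto Y(t,x_2)-Y(t,x_1)$ has derivative $(\rho u)(t,x_2)-(\rho u)(t,x_1)$. This derivative vanishes almost everywhere on the zero set of the function. By Fubini's theorem, for almost every $t$, the function $(\rho u)(t,\cdot)$ is almost everywhere constant on each interval where $Y(t,\cdot)$ is constant. On such an interval $\rho=1$, so $u(t,\cdot)$ is constant there. Outside these countably many intervals, $Y(t,\cdot)$ is injective.

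Let $v$ be the density of the image of $\rho u\di x\di t$ with respect to the image of $\rho\di x\di t$, under the map $(t,x)\mapsto(t,Y)$. The preceding argument shows that $u=v(t,Y)$ almost everywhere on $\{\rho>0\}$.

Now let $\varphi\in C_c(\HH)$ and $g\in C(\R)$. By Lemma~\ref{lem:change}, \eqref{proper} and \eqref{gconv},
\begin{multline*}
\iint n_\ep g(v_\ep)\varphi\di y\di t=\iint\rho_\ep g(u_\ep)\varphi(t,Y_\ep)\di x\di t\\
\to\iint\rho\,g(u)\varphi(t,Y)\di x\di t=\iint g(v)\varphi\di n(t)\di t .
\end{multline*}
In the same way, \eqref{cold} gives
\[
\iint\ep n_\ep^\gamma|\varphi|\di y\di t=\iint(1-\rho_\ep)p_\ep|\varphi(t,Y_\ep)|\di x\di t\to0 ,
\]
so that $n_\ep c_\ep^2\to0$ in $L^1_{\rm loc}(\HH)$ as well. Since $|a_\psi(v,c)-\psi(v)|\le Cc$ and $|b_\psi|\le C$ on $S$, we can pass to the limit in \eqref{euler} and in \eqref{ent-y}.\qed

\subsection{Rebound: proof of Proposition~\ref{prop:rebound}}

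Let $h=h_\ep$ solve $\ddot h=\frac{\gamma\ep}{\theta}h^{-\gamma}$ with $h(0)=1$ and $\dot h(0)=-1$. Then
\begin{equation}\label{ode}
\dot h^2+\frac{\gamma\ep}{\theta^2}h^{1-\gamma}=1+\frac{\gamma\ep}{\theta^2},
\end{equation}
so $h$ is global and positive. For $|y|<h(t)$, set
\[
n_\ep(t,y)=\frac1{h(t)}\,n^0\Big(\frac y{h(t)}\Big),\qquad v_\ep(t,y)=\frac{\dot h(t)}{h(t)}\,y ,
\]
and let both vanish elsewhere. A direct computation shows that this is a smooth solution of \eqref{euler} in $\{|y|<h\}$, so \eqref{ent-y} holds there with equality. All the entropies and fluxes are $O(n_\ep)$, and hence vanish continuously on $\{|y|=h\}$. Thus $(n_\ep,v_\ep)$ is an entropy solution. By \eqref{ode}, $v_\ep^2+c_\ep^2\le1+\gamma\ep/\theta^2$, which gives \eqref{K}.

The function $h$ decreases to a minimum $\alpha_\ep$, which tends to $0$, and it is symmetric about the time of this minimum. By \eqref{ode}, the time it takes to go from $\alpha_\ep$ to a value $H>0$ is
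\[
\Big(1+\frac{\gamma\ep}{\theta^2}\Big)^{-1/2}\alpha_\ep\int_1^{H/\alpha_\ep}\frac{\di z}{\sqrt{1-z^{1-\gamma}}}\ \longrightarrow\ H .
\]
Hence $h_\ep(t)\to|1-t|$, which gives the stated limit. The sticky particle solution with the same data remains a point mass at the origin for all $t\ge1$.\qed

\end{document}
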